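\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ER}{E_{\R^3}}
\newcommand{\ET}{E_{\T^3}}
\newcommand{\cW}{\mathcal W}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof for the focusing quintic NLS on $\T^3$]
{A short proof of global well-posedness for the energy-critical
focusing NLS on $\T^3$}
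\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Chen and Wang showed that the focusing quintic Schr\"odinger equation
on $\T^3$ is globally well-posed below the mass-corrected ground-state
thresholds. We derive their theorem, with its uniform bounds, directly
from the Euclidean scattering theorem of Su and Zhao. The periodic
analysis rests on one elementary kernel lemma. It gives a lossless
$L^4_tL^\infty_x$ estimate, after which the local theory needs only
H\"older's inequality. It also shows that each concentration of a
solution is already visible in the initial data, so that Bessel's
inequality limits the number of concentrations. No profile
decomposition, stability theory, or multilinear Strichartz estimate
is used.
\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:nls}
 \ii\partial_tu+\Delta u=F(u):=-|u|^4u,
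 \qquad u(0)=u_0\in H^1(\T^3),
\end{equation}
on $\T^3=(\R/2\pi\Z)^3$. Its mass and energy are
\[
 M(f)=\|f\|_2^2,\qquad
 \ET(f)=\frac12\|\nabla f\|_2^2-\frac16\|f\|_6^6,
\]
and $\ER$ stands for the corresponding energy on
$\dot H^1(\R^3)=\{f\in L^6:\nabla f\in L^2\}$.

The thresholds come from the ground state $W(x)=(1+|x|^2/3)^{-1/2}$.
With $G=\|\nabla W\|_2^2$, one has $\ER(W)=G/3$ and, by Aubin and
Talenti \cite{Aubin,Talenti},
\begin{equation}\label{eq:sobolev}
 \|f\|_{L^6(\R^3)}^2\le G^{-2/3}\|\nabla f\|_{L^2(\R^3)}^2.
\end{equation}
The periodic versions of the kinetic and total energies, introduced by
Yue \cite{Yue}, are
\[
 A_c(f)=\|\nabla f\|_2^2+cM(f),\qquad
 E_c(f)=\ET(f)+\frac c2M(f).
\]
Let $c_0$ be the infimum of those $c\ge0$ for which
$\|f\|_6^2\le G^{-2/3}A_c(f)$ on all of $H^1(\T^3)$.
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Chen--Wang {\cite[Theorem 1.1]{CW}}]\label{thm:main}
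Let $c\ge c_0$. Every $u_0\in H^1(\T^3)$ with
\begin{equation}\label{eq:threshold}
 A_c(u_0)<G,\qquad E_c(u_0)<\frac G3
\end{equation}
generates a global solution of \eqref{eq:nls}, unique in
$C(\R;H^1)\cap X^1_{\loc}(\R)$. For $0<T<\infty$, the solution map is
continuous from the subset \eqref{eq:threshold} of $H^1$ to
$X^1([-T,T])$. If $0<E_0<G/3$, $A_c(u_0)<G$, and $E_c(u_0)\le E_0$, then
\begin{equation}\label{eq:uniform}
 \|u\|_{X^1([-T,T])}\le C(E_0,T,c).
\end{equation}
\end{theorem}

The atomic space $X^1$ is defined in Section~\ref{sec:global}. It enters
only there, to put the conclusion in the form stated above.

The critical local theory for \eqref{eq:nls} is due to Herr, Tataru,
and Tzvetkov \cite{HTT}, who proved trilinear estimates in atomic
spaces. Killip and Visan \cite{KV} simplified it using bilinear
estimates. Ionescu and Pausader \cite{IP} treated large defocusing data
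by means of a profile decomposition and the Euclidean theorem of
\cite{CKSTT}. Focusing results were obtained by Yue \cite{Yue} on $\T^4$
and by Kwak \cite{Kwak} on $\T^d$, $d\ge4$. Dimension three had to wait
for the nonradial version of the Kenig--Merle theorem \cite{KM}, which
appears in a recent preprint of Su and Zhao; see also \cite{CH}.
A \emph{strong solution} on $\R^3$ is a Duhamel solution in
$C_t\dot H^1$ that belongs to $L^{10}_{t,x}$ on compact time intervals.
Strong solutions are determined by their data and conserve $\ER$
\cite[Section 2]{KM}.

\begin{theorem}[Su--Zhao {\cite[Theorem 1.1]{SZ}}]\label{thm:euclidean}
Let $\phi\in\dot H^1(\R^3)$, $\|\nabla\phi\|_2^2<G$, and
$\ER(\phi)<G/3$. The maximal strong solution of
$\ii\partial_sV+\Delta V=F(V)$ with $V(0)=\phi$ is defined on $\R$ and
lies in $L^{10}(\R\times\R^3)$. Furthermore, $\e^{-\ii s\Delta}V(s)$
converges in $\dot H^1$ as $s\to\pm\infty$.
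\end{theorem}

Chen and Wang insert this theorem into the scheme of \cite{IP}. They
decompose the data into profiles, approximate each nonlinear profile by
a Euclidean solution, estimate all interactions, and apply stability.
We use the same Euclidean theorem, but construct no approximate
solution. The argument has three steps.

First, free waves with $H^1$ data belong to $L^4_tL^\infty_x$ locally in
time. The nonlinearity can therefore be placed in $L^1_tH^1_x$. Second,
an interval carrying one unit of the $L^4_tL^\infty_x$ norm contains a
bubble of definite size. On shrinking intervals, the solutions rescaled
around such a bubble converge locally to a Euclidean solution. By
Theorem~\ref{thm:euclidean}, one Euclidean solution accounts for only
finitely many bubbles. Third, the nonlinearity has little effect on the
pairing of a solution with a concentrating free wave, except near the
time when that wave focuses. Each Euclidean limit thus uses a fixed
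amount of the initial kinetic energy. Table~\ref{tab:comparison}
compares the ingredients of the two proofs.

\begin{table}[htbp]
\centering
\caption{Periodic ingredients in the two proofs.}
\label{tab:comparison}
\small
\begin{tabular}{@{}ll@{}}
\toprule
In \cite{CW}, building on \cite{HTT,IP} & Here\\
\midrule
Quintilinear estimates in atomic spaces
 & H\"older's inequality, \eqref{eq:nonlinear}--\eqref{eq:difference}\\
Linear profile decomposition
 & One bubble per interval, Lemma~\ref{lem:bubble}\\
Euclidean approximation and stability
 & Arzel\`a--Ascoli, Lemma~\ref{lem:limit}\\
Superposition of nonlinear profiles
 & One duality estimate, Lemma~\ref{lem:interaction}\\
\bottomrule
\end{tabular}
\end{table}

The closest earlier method is that of Kwak \cite{Kwak}, who also avoids
perturbation theory. Taking weak limits of rescaled periodic solutions,
and detecting their scattering data in a weak sense, are ideas from that
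paper. Kwak works in atomic spaces, relies on Strichartz estimates
derived from decoupling, and concludes with a triple weak limit. In
dimension three, the $L^4_tL^\infty_x$ norm and
Lemma~\ref{lem:interaction} let us dispense with these tools.

Several other ingredients have precedents. Shrinking intervals, frames,
and extinction come from \cite{IP}, and finding a bubble in each
interval of fixed spacetime norm goes back to Bourgain
\cite{Bourgain99}. The $L^4_tL^\infty_x$ estimate on $\R^3$ is used in
\cite{CKSTT}, and iteration in $L^p_tL^\infty_x$ on compact manifolds,
above the critical regularity, is used in \cite{BGT}. The first two
bounds of Lemma~\ref{lem:kernel} are forms of the Weyl sum estimate in
\cite{Bourgain93}; see \cite[Section 2]{KV} for related mixed-norm
bounds. The third is modeled on the Euclidean estimate of Ozawa and
Tsutsumi \cite{OT} for the density of a free wave. We prove all three
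together from Dirichlet's approximation theorem.

Section~\ref{sec:variational} contains the variational facts and
Section~\ref{sec:periodic} the periodic estimates. The counting argument
occupies Section~\ref{sec:proof}.

\paragraph{Notation.}
The letters $N,L$ denote elements of $\{1,2,4,\dots\}$, and
$P_N,P_{\le N}$ are the smooth inhomogeneous Littlewood--Paley
operators. Recall that the H\"older norm satisfies
$\|f\|_{C^{1/6}}\sim\sup_NN^{1/6}\|P_Nf\|_\infty$. Functions on $\T^3$
are identified with periodic functions on $\R^3$, and $B_1$ is the unit
ball of $\R^3$. We abbreviate
\[
 S(I)=L^4_tL^\infty_x(I\times\T^3),\qquad
 Y(I)=C(I;H^1(\T^3))\cap S(I),
\]
with $\|u\|_Y=\|u\|_{L^\infty_tH^1_x}+\|u\|_S$. Until
Section~\ref{sec:global}, a periodic \emph{solution} is a Duhamel
solution that belongs to $Y$ on compact intervals. Implicit constants
may depend on $c$.

\section{Variational bounds}\label{sec:variational}

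We begin by recalling the elementary argument, as in \cite{CW}, that
$0<c_0<\infty$. Constant functions show that $c_0>0$. If
$\sum_\nu\chi_\nu^2=1$ is a finite smooth partition subordinate to flat
charts, then \eqref{eq:sobolev} yields
\[
 G^{2/3}\|f\|_6^2\le\sum_\nu\|\nabla(\chi_\nu f)\|_2^2
 \le\|\nabla f\|_2^2+C\|f\|_2^2,
\]
because the cross terms cancel. Hence $c_0<\infty$.

From now on $c\ge c_0$ and $0<E_0<G/3$ are fixed. The condition defining
$c_0$ is closed and monotone in $c$, so
$\|f\|_6^6\le G^{-2}A_c(f)^3$. This and \eqref{eq:sobolev} give
\begin{equation}\label{eq:coercive}
\begin{aligned}
 A_c(f)\le G&\quad\Longrightarrow\quad E_c(f)\ge\tfrac13A_c(f),\\
 \|\nabla\phi\|_{L^2(\R^3)}^2\le G&\quad\Longrightarrow\quad
 \ER(\phi)\ge\tfrac13\|\nabla\phi\|_2^2.
\end{aligned}
\end{equation}
Consider the bounded set
\[
 \cW=\{f\in H^1(\T^3):A_c(f)\le3E_0,\ E_c(f)\le E_0\}.
\]

\begin{lemma}[Trapping]\label{lem:trapping}
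Let $I\ni0$ be an interval and $u\in C(I;H^1)$. If $A_c(u(0))<G$ and
$E_c(u(t))\le E_0$ on $I$, then $u$ takes values in $\cW$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, the continuous function $A_c(u(t))$ omits the
interval $(3E_0,G]$.
\end{proof}

If $f\in\cW$ and $v(y)=N^{-1/2}f(x_0+y/N)$, then on every period cube
$Q$ of $v$, whose side is $2\pi N$,
\begin{equation}\label{eq:cube}
 \|\nabla v\|_{L^2(Q)}^2\le3E_0,\qquad \|v\|_{L^6(Q)}^6\le G.
\end{equation}
By Rellich's theorem, these rescalings form a precompact subset of
$L^p_{\loc}(\R^3)$ for $p<6$. Their limits inherit both thresholds, by a
splitting of Br\'ezis--Lieb type.

\begin{lemma}\label{lem:threshold}
Let $f_n\in\cW$ and $N_n\to\infty$. If
$v_n(y)=N_n^{-1/2}f_n(x_n+y/N_n)$ converges to $\phi$ in
$L^2_{\loc}(\R^3)$, then $\phi\in\dot H^1(\R^3)$,
$\|\nabla\phi\|_2^2\le3E_0$, and $\ER(\phi)\le E_0$.
\end{lemma}

\begin{proof}
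By \eqref{eq:cube}, the convergence is weak in $H^1_{\loc}$ and strong in
$L^5_{\loc}$, and the first two claims follow. Given
$\zeta\in C_c^\infty(\R^3)$, let $g_n$ be $f_n$ minus the periodization
of $N_n^{1/2}\zeta(N_n(\cdot-x_n))$. The subtracted function tends to
zero in $L^2(\T^3)$. The expressions
\[
 |\nabla v_n|^2-|\nabla(v_n-\zeta)|^2,\qquad |v_n|^6-|v_n-\zeta|^6
\]
vanish off the support of $\zeta$. The first is affine in $\nabla v_n$,
and the second has degree at most five in $v_n,\overline{v_n}$.
Integrating them, we find
\begin{align*}
 A_c(f_n)-A_c(g_n)&\to\|\nabla\phi\|_2^2-\|\nabla(\phi-\zeta)\|_2^2,\\
 E_c(f_n)-E_c(g_n)&\to\ER(\phi)-\ER(\phi-\zeta).
\end{align*}
If $\|\nabla(\phi-\zeta)\|_2^2<G-3E_0$, then $A_c(g_n)<G$ for large $n$,
so $E_c(g_n)\ge0$ by \eqref{eq:coercive}. Therefore
$\ER(\phi)-\ER(\phi-\zeta)\le E_0$. Now let $\zeta\to\phi$ in $\dot H^1$.
\end{proof}

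\section{Periodic analysis}\label{sec:periodic}

\subsection{Linear waves}

For $m\in C_c^\infty(\R^3)$, define the free wave
\[
 K_N^m(t,x)=N^{-3/2}\sum_{\xi\in\Z^3}m(\xi/N)\,
 \e^{\ii(x\cdot\xi-t|\xi|^2)}.
\]
With $\psi(y)=\int m(\xi)\e^{\ii y\cdot\xi}\dd\xi$, Poisson summation
reads
\begin{equation}\label{eq:poisson}
 K_N^m(t,x)=N^{3/2}\sum_{\ell\in\Z^3}
 (\e^{\ii N^2t\Delta}\psi)\bigl(N(x+2\pi\ell)\bigr).
\end{equation}
Parseval's identity and Riemann sums show that
$\|K_N^m(t)\|_{L^2(\T^3)}$, which is independent of $t$, tends to
$\|\psi\|_{L^2(\R^3)}$ as $N\to\infty$. For $R\ge1$, let
\[
 D_{N,R}=\{t\in\R:RN^{-2}\le|t|\le R^{-1}\}.
\]

\begin{lemma}[Kernel bounds]\label{lem:kernel}
With constants depending only on $m$,
\begin{align}
 \int_{-1}^1\|K_N^m(t)\|_\infty^{3/2}\dd t&\lesssim N^{1/4},
 \label{eq:kernel}\\
 \sup_{t\in D_{N,R}}\|K_N^m(t)\|_\infty&\lesssim(N/R)^{3/2},
 \label{eq:extinction}\\
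 \int_{D_{N,R}}\bigl\||K_N^m(t)|^2\bigr\|_{H^{-1/2}}^2\dd t
 &\lesssim R^{-1/2}.\label{eq:density}
\end{align}
\end{lemma}

\begin{proof}
Dilating $m$ and multiplying $N$ by a fixed power of two, we may assume
that $m$ is supported in $[-\frac12,\frac12]^3$. Put $\theta=t/\pi$ and
$d(\cdot)=\dist(\cdot,\Z)$. We have
$|K_N^m|^2=\sum_{k\in\Z^3}\rho_k(t)\e^{\ii k\cdot x}$, where
\[
 \rho_k(t)=N^{-3}\e^{-\ii t|k|^2}\sum_{\xi\in\Z^3}
 m\Bigl(\frac{\xi+k}N\Bigr)\overline{m\Bigl(\frac\xi N\Bigr)}
 \e^{-2\pi\ii\theta k\cdot\xi}.
\]
This vanishes unless $\max_j|k_j|\le N$. Summing by parts up to twice in
each variable gives
$|\rho_k|\lesssim\prod_{j=1}^3(1+Nd(k_j\theta))^{-2}$. Consequently, if
\[
 r_L(t)=\sum_{k\in\Z,\ |k|\le L}\bigl(1+Nd(k\theta)\bigr)^{-2},
 \qquad L\le N,
\]
then $r_L\le\min\{3L,r_N\}$ and
\begin{equation}\label{eq:reduction}
 \|K_N^m(t)\|_\infty^2\lesssim r_N(t)^3,\qquad
 \bigl\||K_N^m(t)|^2\bigr\|_{H^{-1/2}}^2
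 \lesssim\sum_{L\le N}L^{-1}r_L(t)^3.
\end{equation}

To estimate $r_L$, use Dirichlet's theorem to write $\theta=a/q+\beta$
with $a,q$ coprime, $1\le q\le2L$, and $|\beta|\le(2Lq)^{-1}$. Let
$|k|\le L$. If $q\nmid k$, then $d(k\theta)\ge\frac12d(ka/q)$. Each value
$h/q$, $h\ge1$, of $d(ka/q)$ occurs $O(L/q)$ times, so these $k$
contribute at most a constant times
\[
 \frac Lq\sum_{h\ge1}\Bigl(\frac q{Nh}\Bigr)^2\lesssim1.
\]
If $k=hq$, then $|h|\le L/q$ and $d(k\theta)=|h|q|\beta|$. Summing in
$h$, we obtain
\begin{equation}\label{eq:dirichlet}
 r_L(t)\lesssim1+\min\Bigl\{\frac Lq,\frac1{Nq|\beta|}\Bigr\}.
\end{equation}
For $\lambda$ above an absolute constant, $r_L(t)>\lambda$ thus forces
$q\lesssim L/\lambda$ and $|\beta|\lesssim(Nq\lambda)^{-1}$. When
$|t|\le1$, each $q$ admits $O(q)$ numerators. Hence
\[
 |\{t\in[-1,1]:r_L(t)>\lambda\}|\lesssim\frac L{N\lambda^2}.
\]
Integration in $\lambda$ gives, for measurable $D\subset[-1,1]$ and $p>2$,
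\begin{equation}\label{eq:moment}
 \int_Dr_L^p\dd t\lesssim_p|D|+\frac LN\Bigl(\sup_Dr_L\Bigr)^{p-2}.
\end{equation}
The case $L=N$, $p=9/4$, together with \eqref{eq:reduction}, proves
\eqref{eq:kernel}.

Next let $t\in D_{N,R}$, which requires $R\le N$, and take $L=N$ in
\eqref{eq:dirichlet}. If $a=0$, then $|\beta|=|\theta|\gtrsim RN^{-2}$.
If $a\ne0$, then $|\theta|\ge1/(2q)$, and so $q\gtrsim R$. In either case
$r_N(t)\lesssim N/R$, which proves \eqref{eq:extinction}. Finally,
\eqref{eq:moment} with $p=3$ gives
\[
 \sum_{L\le N}L^{-1}\int_{D_{N,R}}r_L^3\dd t
 \lesssim\frac1R+\sum_{L\le N}\min\Bigl\{\frac LN,\frac1R\Bigr\}
 \lesssim R^{-1/2},
\]
since $L$ is dyadic. This proves \eqref{eq:density}.
\end{proof}

By a \emph{frame} we mean a sequence $(N_n,t_n,x_n)$ with
$N_n\to\infty$ dyadic, $t_n\to0$, and $x_n\in\T^3$. It is
\emph{orthogonal} to the frame $(N_n',t_n',x_n')$ if
\begin{equation}\label{eq:orthogonal}
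 |\log(N_n'/N_n)|+N_n^2|t_n'-t_n|+N_n\dist_{\T^3}(x_n',x_n)\to\infty.
\end{equation}
A \emph{packet} of the frame is a sequence
$p_n(x)=K_{N_n}^m(-t_n,x-x_n)$ with a fixed symbol
$m\in C_c^\infty(\R^3\setminus\{0\};\mathbb C^3)$. Vector-valued symbols
are always treated componentwise.

\begin{lemma}\label{lem:orthogonal}
Packets $p_n,p_n'$ of orthogonal frames satisfy
$\langle p_n,p_n'\rangle_{L^2(\T^3)}\to0$.
\end{lemma}

\begin{proof}
It suffices to find, in each subsequence, a further subsequence with
this property. If $|\log(N_n'/N_n)|\to\infty$, the Fourier supports are
eventually disjoint. Otherwise we may take $N_n'/N_n$ constant, and then
\[
 \langle p_n,p_n'\rangle=N_n^{-3/2}K_{N_n}^{\mu}(t_n'-t_n,x_n'-x_n)
\]
for a fixed $\mu\in C_c^\infty(\R^3)$. If $N_n^2|t_n'-t_n|\to\infty$,
apply \eqref{eq:extinction} with $R$ arbitrarily large. If
$N_n^2|t_n'-t_n|$ is bounded, then $N_n\dist(x_n',x_n)\to\infty$. In this
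case apply \eqref{eq:poisson}, noting that $\e^{\ii s\Delta}\psi$ stays
bounded in the Schwartz class for bounded $s$.
\end{proof}

\subsection{Local theory}

\begin{lemma}[Strichartz estimate]\label{lem:strichartz}
Let $|I|\le1$ and $t_0\in I$. If $u\in C(I;H^1)$ and
$(\ii\partial_t+\Delta)u=h\in L^1(I;H^1)$, then
\begin{equation}\label{eq:strichartz}
 \|u\|_{Y(I)}+\|u\|_{L^3(I;C^{1/6})}
 \lesssim\|u(t_0)\|_{H^1}+\|h\|_{L^1(I;H^1)}.
\end{equation}
\end{lemma}

\begin{proof}
Duhamel's formula and Minkowski's inequality reduce the claim to
$u=\e^{\ii t\Delta}f$. Fix a real $\mu\in C_c^\infty(\R^3)$ with
$\mu(-\ii\nabla/N)P_N=P_N$ for all $N$, and let
$\mathcal T=\e^{\ii t\Delta}\mu(-\ii\nabla/N)$. The operator
$\mathcal T\mathcal T^*$ is spacetime convolution with
$(2\pi)^{-3}N^{3/2}K_N^{\mu^2}$. By \eqref{eq:kernel}, this kernel has
norm $O(N^{5/3})$ in $L^{3/2}_tL^\infty_x([-1,1]\times\T^3)$. Young's
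inequality in time shows that
$\mathcal T\mathcal T^*:L^{3/2}_tL^1_x\to L^3_tL^\infty_x$ on $I$ has
norm $O(N^{5/3})$. Thus
\[
 N^{1/6}\|P_Nu\|_{L^3_tL^\infty_x}\lesssim N\|P_Nf\|_2.
\]
Cubing, summing in $N$, and using $\ell^2\subset\ell^3$, we get
$\|u\|_{L^3C^{1/6}}\lesssim\|f\|_{H^1}$. Moreover, by Bernstein's
inequality,
\[
 \|u(t)\|_\infty
 \lesssim\sum_N\min\bigl\{N^{1/2}\|f\|_{H^1},
                         N^{-1/6}\|u(t)\|_{C^{1/6}}\bigr\}
 \lesssim\|f\|_{H^1}^{1/4}\|u(t)\|_{C^{1/6}}^{3/4}.
\]
Integrating the fourth power bounds $\|u\|_{S(I)}$.
\end{proof}

On any interval, the product rule and H\"older's inequality give
\begin{align}
 \|F(u)\|_{L^1H^1}&\lesssim\|u\|_S^4\|u\|_{L^\infty H^1},
 \label{eq:nonlinear}\\
 \|F(u)-F(v)\|_{L^1H^1}
 &\lesssim(\|u\|_S+\|v\|_S)^3(\|u\|_Y+\|v\|_Y)\|u-v\|_Y.
 \label{eq:difference}
\end{align}

\begin{proposition}\label{prop:local}
Each $u_0\in H^1(\T^3)$ has a unique maximal solution, defined on an
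open interval, and this solution conserves $M$ and $\ET$. In addition:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $Y$ norm is infinite near any finite endpoint of the lifespan.
\item If $u,v$ are solutions on a compact interval $I\ni0$ with
$|I|+\|u\|_{Y(I)}+\|v\|_{Y(I)}\le B$, then
\[
 \|u-v\|_{Y(I)}+\|F(u)-F(v)\|_{L^1(I;H^1)}\le C(B)\|u(0)-v(0)\|_{H^1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b=1+\|u_0\|_{H^1}$, take $\eta>0$ small in terms of $b$, and choose
a short interval $I$ around zero with
$\|\e^{\ii t\Delta}u_0\|_{S(I)}\le\eta$. Consider the set
\[
 \{u\in Y(I):\|u\|_{L^\infty H^1}\le2b,\ \|u\|_S\le2\eta\}.
\]
On it, by \eqref{eq:strichartz}--\eqref{eq:difference}, the Duhamel
integral has $Y$ norm $O(\eta^4b)$ and Lipschitz constant $O(\eta^3b)$.
The contraction principle gives a solution.

For (ii), split $I$ into $O_B(1)$ intervals of length at most one on
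which both $S$ norms are small in terms of $B$. Apply
\eqref{eq:strichartz} and \eqref{eq:difference} on each in turn. This
also proves uniqueness. If the $Y$ norm is finite near a finite
endpoint, then $F(u)\in L^1H^1$ there by \eqref{eq:nonlinear}. So $u$ has
an $H^1$ limit at the endpoint and can be continued, which proves (i).

Mass is conserved because $u\in C_tH^1\cap C^1_tH^{-1}$. For the energy,
the equation for $u_N=P_{\le N}u$ gives
\[
 \frac{\mathrm d}{\mathrm dt}\ET(u_N)
 =\operatorname{Re}\langle F(u_N)-P_{\le N}F(u),\partial_tu_N\rangle.
\]
On compact intervals, $u_N\to u$ in $Y$ by \eqref{eq:strichartz}. Hence
the first entry tends to zero in $L^1H^1$ by \eqref{eq:difference},
while the second is bounded in $L^\infty H^{-1}$. Integrate and let
$N\to\infty$.
\end{proof}

\subsection{Nonlinear interaction and concentration}

The next estimate says that $K_N^m$ hardly interacts with the
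nonlinearity away from its focusing time. No information about the
structure of $u$ is required.

\begin{lemma}\label{lem:interaction}
For $u\in Y(I)$, $t_0\in\R$, $x_0\in\T^3$, and $R\ge1$,
\begin{multline*}
 \int_{I\cap(t_0+D_{N,R})}\int_{\T^3}
 |\nabla F(u)|\,|K_N^m(t-t_0,x-x_0)|\dd x\dd t\\
 \lesssim_m R^{-1/8}\|u\|_{L^\infty(I;H^1)}^2\|u\|_{S(I)}^3.
\end{multline*}
\end{lemma}

\begin{proof}
Write $K$ for the translated wave. At a fixed time,
\[
 \bigl\||u|^8\bigr\|_2\le\|u\|_\infty^5\|u\|_6^3,\qquad
 \bigl\||u|^8\bigr\|_{H^1}\lesssim\|u\|_\infty^7\|u\|_{H^1}.
\]
Interpolation and Sobolev embedding give
$\||u|^8\|_{H^{1/2}}\lesssim\|u\|_\infty^6\|u\|_{H^1}^2$. By
Cauchy--Schwarz and the duality between $H^{1/2}$ and $H^{-1/2}$,
\begin{align*}
 \int|\nabla F(u)||K|\dd x
 &\lesssim\|\nabla u\|_2\Bigl(\int|u|^8|K|^2\dd x\Bigr)^{1/2}\\
 &\lesssim\|u\|_{H^1}^2\|u\|_\infty^3\bigl\||K|^2\bigr\|_{H^{-1/2}}^{1/2}.
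\end{align*}
Now use H\"older's inequality in time, with exponents $4/3$ and $4$, and
\eqref{eq:density}.
\end{proof}

\begin{lemma}[Concentration]\label{lem:bubble}
There is $\delta=\delta(c)>0$ with the following property. Let $u$ be a
$\cW$-valued solution on a compact interval $I$, with $|I|\le1$ and
$\|u\|_{S(I)}=1$. Then there are $N,t_0,x_0$ such that
$[t_0,t_0+\delta N^{-2}]\subset I$ and
\[
 \bigl\|N^{-1/2}u(t,x_0+\cdot/N)\bigr\|_{L^2(B_1)}\ge\delta
 \qquad\text{for }t_0\le t\le t_0+\delta N^{-2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:strichartz} and \eqref{eq:nonlinear},
\[
 \int_I\bigl(\|u(t)\|_{C^{1/6}}^3+|I|^{-1}\bigr)\dd t
 \lesssim1=\int_I\|u(t)\|_\infty^4\dd t.
\]
So at some $t_*\in I$ the number $\alpha=\|u(t_*)\|_\infty$ is finite and
\[
 \|u(t_*)\|_{C^{1/6}}^3+|I|^{-1}\lesssim\alpha^4.
\]
In particular $\alpha\gtrsim1$. Choose a dyadic $N\sim\alpha^2$, so that
$N^2|I|\gtrsim1$, and let $|u(t_*)|$ attain its maximum at $x_0$. Put
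\[
 v(s,y)=N^{-1/2}u(t_*+s/N^2,x_0+y/N).
\]
Then $|v(0,0)|\sim1$, and the $C^{1/6}$ seminorm of $v(0)$ is
$O(N^{-2/3}\alpha^{4/3})=O(1)$. Therefore
$|\int v(0)\chi\dd y|\gtrsim1$ for a fixed nonnegative bump function
$\chi\in C_c^\infty(B_1)$ supported close enough to the origin. The
equation and \eqref{eq:cube} give
\[
 \Bigl|\frac{\mathrm d}{\mathrm ds}\int v\chi\dd y\Bigr|
 \le\int\bigl(|v||\Delta\chi|+|v|^5\chi\bigr)\dd y\lesssim1.
\]
For small $\delta$, it follows that $\|v(s)\|_{L^2(B_1)}\ge\delta$
whenever $|s|\le\delta$ and $t_*+s/N^2\in I$. Decrease $\delta$ so that
also $\delta\le N^2|I|$, and take a subinterval of $I$ of length
$\delta N^{-2}$ containing $t_*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Euclidean limits}

In this subsection, $u_n$ are $\cW$-valued solutions on $[0,\tau_n]$ with
$\tau_n\to0$, and $(N_n,t_n,x_n)$ is a frame with $t_n\in[0,\tau_n]$. The
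functions
\begin{equation}\label{eq:rescale}
 v_n(s,y)=N_n^{-1/2}u_n(t_n+s/N_n^2,x_n+y/N_n)
\end{equation}
solve the same equation on $\R^3$ and obey \eqref{eq:cube}. We assume
that
\begin{equation}\label{eq:convergence}
 v_n(0)\to\phi\ \text{ in }L^2_{\loc}(\R^3),\qquad
 -N_n^2t_n\to s_-\in[-\infty,0],
\end{equation}
as can always be arranged along a subsequence. By
Lemma~\ref{lem:threshold}, Theorem~\ref{thm:euclidean} applies to
$\phi$. Let $V$ be the resulting global solution.

\begin{lemma}\label{lem:limit}
Let $s_n\to s_*\in\R$ and $t_n'=t_n+s_n/N_n^2\in[0,\tau_n]$. If the $S$
norms of $u_n$ between $t_n$ and $t_n'$ are bounded, then
$v_n(s_n)\to V(s_*)$ in $L^2_{\loc}$ and weakly in $H^1_{\loc}$.
\end{lemma}

\begin{proof}
Restrict $v_n$ to the interval between $0$ and $s_n$, and extend it to
$\R$ by its endpoint values. On each ball, $v_n$ is bounded in $H^1$ and
$\partial_sv_n$ is bounded in $H^{-1}$, uniformly in time. By the
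theorems of Rellich and Arzel\`a--Ascoli, any subsequence has a further
subsequence converging in $L^5_{\loc}(\R^3)$, locally uniformly in time.
Its limit $U$ satisfies $U(0)=\phi$ and $v_n(s_n)\to U(s_*)$. We must
show that $U(s_*)=V(s_*)$, and may assume $s_*\ne0$.

On the interval $J$ between $0$ and $s_*$, the function $U$ solves the
equation in distributions. By \eqref{eq:cube}, the scale invariance of
$L^4L^\infty$, and Fatou's lemma,
\[
 U\in L^\infty(J;\dot H^1)\cap L^4(J;L^\infty)
 \subset L^{10}(J\times\R^3).
\]
Hence $F(U)\in L^1(J;\dot H^1)$. Since $U$ is weakly continuous in
$\dot H^1$ and
$\partial_s(\e^{-\ii s\Delta}U)=-\ii\e^{-\ii s\Delta}F(U)$, it belongs to
$C(J;\dot H^1)$ and satisfies Duhamel's formula. Thus $U$ is a strong
solution, and $U=V$ on $J$. Weak convergence in $H^1_{\loc}$ follows
from \eqref{eq:cube}.
\end{proof}

We can now locate the Euclidean limit in the initial data.

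\begin{lemma}\label{lem:data}
Suppose that $\phi\ne0$ and $\sup_n\|u_n\|_{S([0,t_n])}<\infty$. Then the
frame has a packet $p_n$ such that
\[
 \|p_n\|_2\to1,\qquad
 \liminf_{n\to\infty}|\langle\nabla u_n(0),p_n\rangle|
 \ge\tfrac12\|\nabla\phi\|_2.
\]
\end{lemma}

\begin{proof}
The limit $w=\lim_{s\to s_-}\e^{-\ii s\Delta}V(s)$ exists in $\dot H^1$,
by continuity if $s_-$ is finite and by scattering otherwise. Energy
conservation and \eqref{eq:coercive} give
\[
 \tfrac12\|\nabla V(s)\|_2^2\ge\ER(\phi)\ge\tfrac13\|\nabla\phi\|_2^2,
\]
so $\|\nabla w\|_2^2\ge\frac23\|\nabla\phi\|_2^2$. By density, there is
$m\in C_c^\infty(\R^3\setminus\{0\};\mathbb C^3)$ for which the function
$\psi$ in \eqref{eq:poisson} satisfies
\[
 \|\psi\|_2=1,\qquad
 |\langle\nabla w,\psi\rangle|\ge\tfrac12\|\nabla\phi\|_2.
\]
Let $p_n$ be the packet with symbol $m$. Then $\|p_n\|_2\to1$. Define
\[
 g_n(t)=\bigl\langle\nabla u_n(t),
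 K_{N_n}^m(t-t_n,\cdot-x_n)\bigr\rangle_{L^2(\T^3)}.
\]
It suffices to prove that $g_n(0)\to\langle\nabla w,\psi\rangle$.

Fix $R\ge1$. Put $s_n=\max\{-R,-N_n^2t_n\}$, which tends to
$s_R=\max\{-R,s_-\}$, and put $t_n'=t_n+s_n/N_n^2\in[0,t_n]$. Unfolding
the sum in \eqref{eq:poisson} and using Lemma~\ref{lem:limit}, we obtain
\[
 g_n(t_n')=\int_{\R^3}\nabla v_n(s_n)\cdot
 \overline{\e^{\ii s_n\Delta}\psi}\dd y
 \longrightarrow\langle\nabla\e^{-\ii s_R\Delta}V(s_R),\psi\rangle.
\]
Here the spatial tails are uniformly small, because $\nabla v_n(s_n)$ is
uniformly bounded in $L^2$ on unit cubes and $\e^{\ii s_n\Delta}\psi$
converges in the Schwartz class.

For large $n$, either $t_n'=0$ or $[0,t_n']\subset t_n+D_{N_n,R}$. Since
$K_{N_n}^m$ is a free wave,
\[
 \frac{\mathrm d}{\mathrm dt}g_n(t)
 =-\ii\bigl\langle\nabla F(u_n(t)),K_{N_n}^m(t-t_n,\cdot-x_n)\bigr\rangle.
\]
Lemma~\ref{lem:interaction} therefore gives
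$|g_n(t_n')-g_n(0)|\le CR^{-1/8}$, with $C$ independent of $n$ and $R$.
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Uniform bounds on short intervals}

\begin{proposition}\label{prop:short}
There are $\tau_0>0$ and $B_0<\infty$, determined by $E_0$ and $c$, such
that $\|u\|_{S(I)}\le B_0$ for every $\cW$-valued solution on a compact
interval $I$ with $|I|\le\tau_0$.
\end{proposition}

\begin{proof}
If not, there are $\cW$-valued solutions $u_n$ on $[0,\tau_n]$ with
$\tau_n\le1/n$ and $\|u_n\|_{S([0,\tau_n])}^4\ge n$. Starting from time
zero, mark off consecutive intervals $I_n^1,\dots,I_n^n$ with
$\|u_n\|_{S(I_n^j)}=1$. Then
\begin{equation}\label{eq:finite}
 \|u_n\|_{S(I_n^1\cup\dots\cup I_n^k)}^4=k\qquad(n\ge k).
\end{equation}
Apply Lemma~\ref{lem:bubble} on $I_n^j$ to obtain $(N_n^j,t_n^j,x_n^j)$.
For fixed $j$ this is a frame, since $\delta(N_n^j)^{-2}\le\tau_n$. Denote
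the rescalings \eqref{eq:rescale} by $v_n^j$. After a diagonal
extraction, \eqref{eq:convergence} holds for every $j$, and for each pair
of frames the expression in \eqref{eq:orthogonal} either tends to
infinity or is bounded. Let $\phi^j$ and $V^j$ be the corresponding
limits and Euclidean solutions.

By \eqref{eq:finite} and Lemma~\ref{lem:limit}, the lower bound of
Lemma~\ref{lem:bubble} passes to the limit:
$\|V^j(s)\|_{L^2(B_1)}\ge\delta$ for $0\le s\le\delta$. H\"older's and
Sobolev's inequalities then give $\kappa>0$, independent of $j$, such
that
\begin{equation}\label{eq:lower}
 \|\nabla\phi^j\|_2\ge\kappa,\qquad
 \|V^j\|_{L^{10}([0,\delta]\times\R^3)}\ge\kappa.
\end{equation}

We claim that each frame is orthogonal to all but finitely many of the
later ones. Fix $j$, and let $\mathcal K$ be the set of $k>j$ whose frame
is not orthogonal to the $j$th. Along a further diagonal subsequence,
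for every $k\in\mathcal K$ and large $n$ we can write
\[
 N_n^k=\lambda_kN_n^j,\qquad
 t_n^k=t_n^j+\sigma_n^k/(N_n^j)^2,\qquad
 x_n^k=x_n^j+z_n^k/N_n^j,
\]
with $\sigma_n^k\to\sigma_k\in\R$ and $z_n^k\to z_k\in\R^3$. Thus
\[
 v_n^k(s,y)=\lambda_k^{-1/2}
 v_n^j(\sigma_n^k+s/\lambda_k^2,z_n^k+y/\lambda_k).
\]
In view of \eqref{eq:finite}, Lemma~\ref{lem:limit} applies to both
sides for $0\le s\le\delta$, and yields
\[
 V^k(s,y)=\lambda_k^{-1/2}V^j(\sigma_k+s/\lambda_k^2,z_k+y/\lambda_k).
\]
By \eqref{eq:lower} and scaling, $V^j$ has $L^{10}_{s,y}$ norm at least
$\kappa$ on $J_k=[\sigma_k,\sigma_k+\delta/\lambda_k^2]$. Each $J_k$ is a
limit of subintervals of $I_n^k$, viewed in the time coordinate of the
$j$th frame. Hence the $J_k$ have disjoint interiors, and
\[
 \#\mathcal K\le\kappa^{-10}\|V^j\|_{L^{10}(\R\times\R^3)}^{10}<\infty.
\]
This proves the claim.

We may therefore choose $j_1<j_2<\cdots$ inductively so that their
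frames are pairwise orthogonal. By \eqref{eq:finite} and
\eqref{eq:lower}, Lemma~\ref{lem:data} provides a packet $p_n^\ell$ for
the frame $j_\ell$. For any fixed $q$, the Gram matrix of
$p_n^1,\dots,p_n^q$ tends to the identity by Lemma~\ref{lem:orthogonal}.
Bessel's inequality now gives
\[
 \frac{q\kappa^2}4
 \le\liminf_{n\to\infty}\sum_{\ell=1}^q
 |\langle\nabla u_n(0),p_n^\ell\rangle|^2
 \le\limsup_{n\to\infty}\|\nabla u_n(0)\|_2^2\le3E_0.
\]
This is impossible for large $q$.
\end{proof}

\subsection{Global existence and continuous dependence}\label{sec:global}

For $1\le p<\infty$ and a Hilbert space $H$, a $U^p$ atom is a step
function $\sum_k\mathbf1_{[t_{k-1},t_k)}f_k$ with
$\sum_k\|f_k\|_H^p=1$. The space $U^p(\R;H)$ consists of the sums of atoms
with $\ell^1$ coefficients, normed by the infimum of the $\ell^1$ norms.
One sets
\[
 \|u\|_{X^1(\R)}^2=\sum_{\xi\in\Z^3}(1+|\xi|^2)
 \|\e^{\ii t|\xi|^2}\widehat u(t,\xi)\|_{U^2(\R;\mathbb C)}^2
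\]
and defines $X^1(I)$ by restriction. We need two basic properties of
this space, neither of which involves dispersion. First, for $I$
compact, $0\in I$, and $u\in C(I;H^1)$,
\begin{equation}\label{eq:x}
 \|u\|_{X^1(I)}\lesssim\|u(0)\|_{H^1}
 +\|(\ii\partial_t+\Delta)u\|_{L^1(I;H^1)};
\end{equation}
see \cite[Propositions 2.10 and 2.11, and the remark after them]{HTT}.
Second, $u\in X^1(\R)$ implies $\e^{-\ii t\Delta}u\in U^4(\R;H^1)$
\cite[Propositions 2.3 and 2.8]{HTT}. If $a$ is a $U^4(\R;H^1)$ atom and
$|I|\le1$, then applying \eqref{eq:strichartz} to each step and summing
fourth powers gives $\|\e^{\ii t\Delta}a(t)\|_{S(I)}\lesssim1$. Hence
\begin{equation}\label{eq:embedding}
 X^1(I)\subset S(I)\qquad\text{for every bounded interval }I.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_c(u_0)<G$ and $E_c(u_0)\le E_0<G/3$. The maximal solution of
Proposition~\ref{prop:local} conserves $E_c$, so it stays in $\cW$ by
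Lemma~\ref{lem:trapping}. Proposition~\ref{prop:short} gives
\[
 \|u\|_{S(I)}^4\le(1+|I|/\tau_0)B_0^4
\]
on every compact subinterval $I$ of the lifespan. By
Proposition~\ref{prop:local}(i), the solution is global, and
$\|u\|_{Y([-T,T])}\le C(E_0,T,c)$.

If $u,v$ are two such solutions, Proposition~\ref{prop:local}(ii) and
\eqref{eq:x} imply
\[
 \|u-v\|_{X^1([-T,T])}\le C(E_0,T,c)\|u(0)-v(0)\|_{H^1}.
\]
The choice $v=0$ shows that $u\in X^1_{\loc}$ and proves
\eqref{eq:uniform}. Any datum satisfying \eqref{eq:threshold} has an
$H^1$ neighborhood on which $A_c<G$ and $E_c\le E_0$ for a single
$E_0\in(0,G/3)$, so the same estimate proves continuity. Lastly, by
\eqref{eq:embedding}, a Duhamel solution in
$C(\R;H^1)\cap X^1_{\loc}$ belongs to $Y$ on compact intervals. It
therefore coincides with $u$ by Proposition~\ref{prop:local}.
\end{proof}

\begin{remark}
Section~\ref{sec:periodic} does not depend on the sign of $F$, and it
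uses $\cW$ only through its boundedness in $H^1$. The thresholds serve
to obtain this bound, to apply Theorem~\ref{thm:euclidean}, and to
compare energy with kinetic energy in Lemma~\ref{lem:data}.
\end{remark}

\end{document}
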